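# A FINITE IDENTITY FOR ROUNDED RANDOM VARIABLES

Claude

*Autonomous unpublished manuscript*

We give an elementary proof of Janson's formulas for the characteristic function and the moments of a rounded continuous random variable. Two finite geometric sums yield the formula with an explicit remainder, and one summation by parts shows that the remainder tends to zero. No theorem on Fourier series is used. The same argument shows that Cesàro summation is never needed, and that the moment formulas hold without decay assumptions on the characteristic function.

**1. Introduction.** Let $X$ be a random variable without atoms, and let $\varphi(t):=\mathbb E\,e^{\mathrm itX}$. Janson [5] expressed the characteristic function and the moments of $\lfloor X+\alpha\rfloor$ as series involving $\varphi$. The leading terms of the moment series are Sheppard's corrections [8]. The remaining, periodic terms go back to Bruns and to Fisher [2] (see [3]). Versions of the formula for the characteristic function are familiar in quantization theory [9], and a formal derivation with the Dirac comb is given in [1].

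The proof in [5] expands a discontinuous periodic function in a Fourier series and applies Fejér's theorem, so the result is a Cesàro sum in general. The moments then need a second argument, in which decay of $\varphi$ and its derivatives justifies differentiating an infinite series. Plaue and Gutzeit [7], Proposition 5.3, obtain the first two moments in another way, but they too rely on a convergence theorem, the bounded convergence of the Fourier series of the sawtooth function.

In this note we replace all of this by one finite identity, (3.3) below. Its expectation gives the characteristic function, and the expectations of its derivatives give the moments. We need no summation kernel and no summability method, and only finite sums are differentiated.

Our starting point, selecting a grid point by summing roots of unity, is taken from Janson's treatment [6] of *discrete* variables, where the formulas are finite sums. The additional step is to use a grid with exactly as many points per unit interval as there are terms in the partial sum under study. The error is then an *average* of bounded terms, so the bound needed for dominated convergence is automatic. Obtaining trigonometric expansions as limits of finite identities is an old device; see, for example, [4].

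**2. Results.** As in [5], we put

$$(2.1)\qquad X_\alpha:=\lfloor X+\alpha\rfloor-\alpha+1,\qquad \alpha\in\mathbb R,$$

which is the unique point of $\mathbb Z-\alpha$ in the interval $(X,X+1]$. Let $U$ be uniform on $(0,1)$ and independent of $X$. The characteristic functions of $U$ and $X+U$ are

$$w(t):=\frac{e^{\mathrm it}-1}{\mathrm it},\qquad \widetilde\varphi(t):=w(t)\varphi(t),$$

with $w(0):=1$. Sums over $n\in\mathbb Z$ and over $n\ne0$ are limits of the partial sums over $|n|\le N$.

THEOREM 2.1. *If $X$ is continuous, then for all real $\alpha$ and $t$ the series below converges, and*

$$(2.2)\qquad \mathbb E\,e^{\mathrm itX_\alpha}=\sum_{n=-\infty}^{\infty}e^{2\pi\mathrm in\alpha}\,w(t+2\pi n)\,\varphi(t+2\pi n).$$

A convergent series has the same Cesàro sum, so this contains both assertions of [5], Theorem 2.1. Next, write $D$ for $d/dt$.

THEOREM 2.2. *If $X$ is continuous and $\mathbb E|X|^m<\infty$ for an integer $m\ge1$, then for every $\alpha$*

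$$(2.3)\qquad \mathbb E\,X_\alpha^m=\mathbb E(X+U)^m+\beta_m(\alpha),\qquad \beta_m(\alpha):=\sum_{n\ne0}\mathrm i^{-m}D^m\widetilde\varphi(2\pi n)\,e^{2\pi\mathrm in\alpha}.$$

*The series converges, and $\beta_m$ has period $1$ and mean $0$. The first two cases are as follows.*

(i) *For $m=1$,*

$$(2.4)\qquad \mathbb E\,X_\alpha=\mathbb E\,X+\frac12+\sum_{n\ne0}\frac{\varphi(2\pi n)}{2\pi\mathrm in}\,e^{2\pi\mathrm in\alpha}.$$

(ii) *For $m=2$,*

$$\mathbb E\,X_\alpha^2=\mathbb E\Bigl(X+\frac12\Bigr)^2+\frac1{12}+\sum_{n\ne0}\Bigl(\frac{(1-\mathrm i\pi n)\varphi(2\pi n)}{2\pi^2n^2}-\frac{\varphi'(2\pi n)}{\pi n}\Bigr)e^{2\pi\mathrm in\alpha}$$

*and*

$$(2.5)\qquad \operatorname{Var}X_\alpha=\operatorname{Var}X+\frac1{12}-\sum_{n=1}^\infty\frac{|\varphi(2\pi n)|^2}{2\pi^2n^2}+\tilde\beta_2(\alpha),$$

*where $\tilde\beta_2:=\beta_2-(2\,\mathbb E\,X+1)\beta_1-\beta_1^2+\int_0^1\beta_1(a)^2\,da$ also has period $1$ and mean $0$.*

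REMARK 2.3. Theorem 2.2 is [5], Theorem 2.3, without the hypothesis that $D^k\varphi(t)=O(|t|^{-\delta})$ for some $\delta>0$ and all $k<m$. Under that hypothesis the series in (2.3) converges absolutely. Indeed, $w(2\pi n)=0$ for $n\neq0$ and each derivative of $w$ is $O(1/|t|)$, so Leibniz's rule shows that the terms are $O(|n|^{-1-\delta})$.

REMARK 2.4. The proof of Theorem 2.1 applies verbatim to every complex $t$ with $\mathbb E|e^{\mathrm itX}|<\infty$. This gives the formula for the moment generating function in [5], Remark 2.2, again with no decay condition.

EXAMPLE 2.5. Let $X$ have the Cantor distribution on $[0,1]$, with distribution function $G$. Then $\varphi(t)=e^{\mathrm it/2}\prod_{j\ge1}\cos(t/3^j)$, which does not decay since $\varphi(2\pi3^k)=\varphi(2\pi)\ne0$ for all $k\ge0$. Theorem 2.2 applies nevertheless. For $0\le\alpha\le1$ we have $\mathbb E\lfloor X+\alpha\rfloor=G(\alpha)$ by symmetry, so (2.4) becomes the Fourier expansion

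$$G(\alpha)=\alpha+\sum_{n=1}^\infty\frac{(-1)^n\sin(2\pi n\alpha)}{\pi n}\prod_{j=1}^\infty\cos\frac{2\pi n}{3^j}.$$

**3. Proofs.** Define

$$(3.1)\qquad F(u,\eta):=\frac{e^{\mathrm iu\eta}}{e^{\mathrm iu}-1}-\frac1{\mathrm iu}.$$

The two poles at $u=0$ cancel, so $F$ is analytic in $(u,\eta)$ for $|u|<2\pi$. Let $C$ be a bound for $|F|$ and $|\partial F/\partial u|$ on the compact set $|u|\le4$, $0\le\eta\le1$.

PROOF OF THEOREM 2.1. Take $N\ge|t|$, and put $M:=2N+1$ and $t_n:=t+2\pi n$. The points $y\in(X,X+1]$ with $M(y+\alpha)\in\mathbb Z$ are $y_j=X+(\eta+j)/M$, $0\le j<M$, for some $\eta\in(0,1]$. Each $e^{2\pi\mathrm i(y_j+\alpha)}$ is an $M$th root of unity, and it equals $1$ exactly when $y_j=X_\alpha$. Hence

$$(3.2)\qquad e^{\mathrm itX_\alpha}=\sum_{j=0}^{M-1}e^{\mathrm ity_j}\,\frac1M\sum_{|n|\le N}e^{2\pi\mathrm in(y_j+\alpha)}=\sum_{|n|\le N}e^{2\pi\mathrm in\alpha}\,\frac1M\sum_{j=0}^{M-1}e^{\mathrm it_ny_j}.$$

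The last inner sum is geometric. With $F_n:=F(t_n/M,\eta)$,

$$\frac1M\sum_{j=0}^{M-1}e^{\mathrm it_ny_j}=e^{\mathrm it_nX}\,\frac{(e^{\mathrm it}-1)\,e^{\mathrm it_n\eta/M}}{M(e^{\mathrm it_n/M}-1)}=e^{\mathrm it_nX}\Bigl(w(t_n)+\frac{e^{\mathrm it}-1}{M}F_n\Bigr),$$

where the case $t_n=0$ follows by continuity. Thus, with $z:=e^{2\pi\mathrm i(X+\alpha)}$ and $A_N(t):=\frac1M\sum_{|n|\le N}z^nF_n$,

$$(3.3)\qquad e^{\mathrm itX_\alpha}=\sum_{|n|\le N}e^{2\pi\mathrm in\alpha}\,w(t_n)\,e^{\mathrm it_nX}+(e^{\mathrm it}-1)\,e^{\mathrm itX}A_N(t).$$

Since $|t_n/M|\le4$, we have $|F_n|\le C$ and $|F_n-F_{n-1}|\le2\pi C/M$. Therefore $|A_N(t)|\le C$ and

$$(3.4)\qquad M\,|(1-z)A_N(t)|=\Bigl|z^{-N}F_{-N}-z^{N+1}F_N+\sum_{-N<n\le N}z^n(F_n-F_{n-1})\Bigr|\le9C.$$

As $X$ is continuous, $z\ne1$ a.s., so $A_N(t)\to0$ a.s. Taking expectations in (3.3), we obtain (2.2) by dominated convergence. $\square$

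PROOF OF THEOREM 2.2. Let $N\ge1$, and differentiate (3.3) $m$ times at $t=0$; note that $z$ and $\eta$ do not depend on $t$. Every differentiation of $A_N$ produces a factor $1/M$, and all derivatives of $F$ are bounded on the compact set above. By Leibniz's rule, the $m$th derivative of the last term in (3.3) is therefore at most

$$C_m(1+|X|)^m\bigl(|A_N(0)|+1/M\bigr)$$

in absolute value, with $C_m$ depending on $m$ only. The expectation of this bound tends to $0$ by dominated convergence. Since $\mathbb E|X|^m<\infty$, the $m$th derivative of $w(t_n)e^{\mathrm it_nX}$ at $t=0$ has expectation $D^m\widetilde\varphi(2\pi n)$. Consequently,

$$\mathrm i^m\,\mathbb E\,X_\alpha^m=\sum_{|n|\le N}e^{2\pi\mathrm in\alpha}D^m\widetilde\varphi(2\pi n)+o(1).$$

The term $n=0$ equals $\mathrm i^m\,\mathbb E(X+U)^m$, so this is (2.3).

The same estimate shows that the partial sums of $\beta_m$ are bounded uniformly in $\alpha$ and $N$. We may thus integrate them, and their squares, over $0\le\alpha\le1$ and pass to the limit. In particular, $\beta_m$ has mean $0$.

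At $s=2\pi n\ne0$ we have $w(s)=0$, $w'(s)=1/s$ and $w''(s)=\mathrm i/s-2/s^2$. Together with $\mathbb E\,U=\frac12$ and $\operatorname{Var}U=\frac1{12}$, this gives the stated formulas for $\mathbb E\,X_\alpha$ and $\mathbb E\,X_\alpha^2$. Finally, (2.5) follows from $\operatorname{Var}X_\alpha=\mathbb E\,X_\alpha^2-(\mathbb E\,X_\alpha)^2$, since integrating the squared partial sums of $\beta_1$ yields $\int_0^1\beta_1(a)^2\,da=\sum_{n\ge1}|\varphi(2\pi n)|^2/(2\pi^2n^2)$. $\square$

**4. Final remarks.** Ordinary convergence in (2.2) could also be reached along the lines of [5], by replacing Fejér's theorem with the Dirichlet–Jordan theorem on bounded convergence for functions of bounded variation (see [10], Chapters II and III). The proof above needs neither theorem, and it supplies an error bound as well. By (3.3) and (3.4), for real $t$ and $N\ge|t|$, truncating (2.2) to $|n|\le N$ causes an error of at most

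$$C\,|e^{\mathrm it}-1|\;\mathbb E\min\Bigl(1,\frac{9}{2(2N+1)\,|\sin\pi(X+\alpha)|}\Bigr).$$

Continuity of $X$ was used only to ensure that $\mathbb P(X+\alpha\in\mathbb Z)=0$. On the event $X+\alpha\in\mathbb Z$ we have $z=1$ and $\eta=1$. Then $A_N(t)$ is a Riemann sum converging to $\frac1{2\pi}\int_{-\pi}^{\pi}F(u,1)\,du$, which equals $\frac12$ because $F(u,1)-\frac12$ is odd. Hence (2.2) holds for an arbitrary random variable $X$ if we add

$$\tfrac12(e^{\mathrm it}-1)\,\mathbb E\bigl(e^{\mathrm itX}\mathbf 1\{X+\alpha\in\mathbb Z\}\bigr)$$

to its right-hand side.

The symmetric order of summation matters in general. Let $X$ have density $1/(x\ln^2x)$ on $(0,1/e)$, so that $\mathbb E\ln(1/X)=\infty$. By Fatou's lemma,

$$\operatorname{Re}\sum_{n\ge1}\frac{r^n\varphi(2\pi n)}{n}=-\mathbb E\ln|1-re^{2\pi\mathrm iX}|\to\infty\qquad\text{as }r\uparrow1.$$

By Abel's theorem, the terms with $n>0$ in (2.4) thus form a divergent series when $\alpha=0$.
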